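\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
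\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\let\Phi=\varPhi

\title[Bounded t-structures over commutative rings]
{Bounded t-structures on Perfect Complexes over Arbitrary Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D09, 18G80, 13D05, 13D45}
\keywords{bounded t-structure, perfect complex, Thomason filtration,
coherent ring, regular ring, perverse coherent sheaf}

\begin{document}

\begin{abstract}
The perfect complexes over a commutative noetherian ring carry a bounded
t-structure exactly when the ring is regular; this is the affine form of a
conjecture of Antieau, Gepner and Heller \cite{AGH19,Smi22,Nee24,CLMP24}. We
settle the problem that remains when the noetherian hypothesis is dropped, namely
whether a bounded t-structure forces a commutative ring to be coherent and
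regular. By a recursion along Thomason filtrations taken from \cite{MP21}, we
prove that it does whenever the maximal ideals have finite grade, in particular
for every ring of finite Krull dimension. In general it does not. We construct a
local domain whose perfect complexes carry a bounded t-structure, and which has a
finitely generated ideal that is neither finitely presented nor of finite flat
dimension.
\end{abstract}
\maketitle

\section*{Introduction}

A bounded t-structure shows how a triangulated category is assembled, by finitely
many shifts and extensions, from an abelian category \cite{BBD82}. For the
category $\Perf(R)$ of perfect complexes over a ring $R$ the obvious candidate is
the standard t-structure. It is available precisely when every finitely presented
$R$-module has a finite resolution by finitely generated projective modules. Such
rings are called regular coherent. The definition joins two conditions of a
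different nature: a finiteness condition, coherence, and a homological one, the
finiteness of projective dimensions. When either of them fails, one would like to
know whether another t-structure can replace the standard one.

Over noetherian rings coherence comes for free, and the matter is understood.
Antieau, Gepner and Heller found K-theoretic obstructions to bounded
t-structures, and conjectured that the perfect complexes on a finite dimensional
noetherian scheme admit one only if the scheme is regular
\cite[Conjecture~1.5]{AGH19}. Smith proved the affine case \cite{Smi22}, and
Neeman proved the whole conjecture, together with a version with supports
\cite[Theorem~0.1]{Nee24}. Clark, Lank, Manali Rahul and Parker then removed the
bound on the dimension for noetherian rings \cite{CLMP24}.

Beyond the noetherian case, the strongest result we know is due to Biswas, Chen,
Manali Rahul, Parker and Zheng \cite{BCMPZ24} (see \cite{CCZ26} for an analogue
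involving big projective modules). If $R$ has finite finitistic dimension and
$\Perf(R)$ has a bounded t-structure, they show that every bounded
pseudo-coherent complex is perfect; in their terminology, the singularity
category vanishes. This yields regularity once coherence is assumed, but it does
not detect coherence: for instance, the conclusion holds automatically over any
ring of finite weak global dimension. Thus the affine conjecture, freed from its
finiteness hypotheses, was left undecided even in Krull dimension one. It reads
as follows.
\begin{quote}
\emph{If $R$ is a commutative ring and $\Perf(R)$ has a bounded t-structure, must
$R$ be regular coherent?}
\end{quote}

As in Smith's proof, our starting point is that a t-structure on $\Perf(R)$
extends to a compactly generated one on the derived category. The latter are
classified by the Thomason filtrations of $\Spec R$ \cite{AJS10,Hrb20}. Martini
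and Parra \cite{MP21} studied the heart of a filtration of finite length by
cutting the filtration at each level. The shorter filtrations produce a chain of
TTF~classes in the heart, and local coherence can be tested along this chain by
recursion. We use their idea of removing one level at a time for a different
purpose, namely to pass from the t-structure back to the ring.

We answer the displayed question completely, and the answer has two halves. It is
\emph{affirmative} if every maximal ideal of $R$ has finite grade, also in the
version with supports (Theorem~\ref{t:finite_grade}). This covers all rings of
finite Krull dimension, of finite weak global dimension, or of finite finitistic
dimension, and coherence is now part of the conclusion. It is \emph{negative} in
general (Theorem~\ref{t:counterexample}): there is a local domain $R$ such that
$\Perf(R)$ has a bounded t-structure, while a finitely generated ideal of $R$ is
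neither finitely presented nor of finite flat dimension. So both conditions in
the definition of a regular coherent ring can fail at once. We do not decide the
narrower question in which $R$ is assumed to be coherent and has maximal ideals
of infinite grade (Question~\ref{q:coherent}).

Here is the plan of the article.

Section~\ref{s:preliminaries} fixes the notation and states the results we quote
on perfect complexes, Thomason filtrations and perverse coherent t-structures.

In Section~\ref{s:criterion} we run the recursion. It shows that a commutative
ring is regular coherent exactly when its perfect complexes have a bounded
t-structure whose Thomason filtration has empty intersection
(Theorem~\ref{t:criterion}). The affirmative half follows.

Section~\ref{s:extension} is the technical core. We define a non-flat extension
$A\to B$ of regular local rings that raises the dimension by two. It creates new
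embedded primes, in the spirit of the ideals with few generators and large
projective dimension of Burch and Kohn \cite{Bur68,Koh72}. The failure of base
change to respect a middle perverse truncation is measured by a module of finite
length, which comes from the last level of a Thomason filtration. We prove that
the exponent needed to annihilate this module drops under the extension
(Proposition~\ref{p:drop}).

In Section~\ref{s:infinite_length} we iterate the extension. Every perverse
truncation becomes stable after finitely many steps, whereas embedded primes keep
appearing. The union of the resulting rings is the counterexample.

Section~\ref{s:applications} draws some consequences for rings of finite
dimension and for coherent rings.

\section{Preliminaries}
\label{s:preliminaries}

Rings are commutative and unital unless otherwise stated, and complexes are
graded cohomologically. We write $\De(R)$ for the derived category of $R$, and
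$\tau^{\le n},\tau^{\ge n}$ for its standard truncations. For a complex $X$ we
set $\sup X=\sup\{j\mid H^j(X)\ne0\}$. We refer to \cite{BH98} for depth, local
cohomology and local duality.

\subsection{Perfect complexes}
For $P\in\Perf(R)$ we put $P^\vee=\mathbf{R}\!\Hom_R(P,R)$. A module is called
\emph{perfect} if it is so as a complex, and $R$ is \emph{regular coherent} if
all its finitely presented modules are perfect. Equivalently, $R$ is coherent and
its finitely generated ideals have finite projective dimension. We use three
elementary facts about a perfect complex $P$.

\begin{enumerate}
\item[(P1)] The highest nonzero cohomology of $P$ is finitely presented.
\item[(P2)] If $R\to R'$ is a ring map and $\fq\in\Spec R'$ lies over $\fp$, then
$\sup(P\lten_RR')_\fq=\sup P_\fp$.
\item[(P3)] For every set $I$ we have $H^j(P\lten_RR^I)\cong H^j(P)^I$.
\end{enumerate}

The following test by products of copies of the ring goes back to Chase
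\cite{Cha60}.

\begin{lem}\label{l:products}
Let $M$ be a finitely presented $R$-module. Suppose that $\Tor_i^R(M,R^I)=0$ for
all $i>0$ and all sets $I$, and that $M_\fm$ is a perfect $R_\fm$-module for
every maximal ideal $\fm$. Then $M$ is perfect.
\end{lem}
\begin{proof}
A finitely generated module $N$ is finitely presented if and only if the maps
$N\otimes_RR^I\to N^I$ are injective \cite[Lemma~I.13.2]{Ste75}. Take an exact
sequence $0\to N\to F\to M\to0$ with $F$ finitely generated free. The map
$N\otimes_RR^I\to F^I$ is injective and factors through $N^I$. Hence $N$ is
finitely presented, and it satisfies the same Tor-vanishing as $M$. By iteration,
$M$ has a resolution by finitely generated free modules. The loci where its
successive syzygies are locally free form an ascending chain of open sets
covering $\Spec R$. By quasi-compactness, one of the syzygies is projective.
\end{proof}

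Let $J$ be a finitely generated ideal. We denote by $K(J)$ the Koszul complex on
a finite set of generators of $J$, placed in degrees $\le0$, and we set
$$
\grade J=\inf\{i\mid H^i(K(J)^\vee)\ne0\}.
$$
This number depends only on $\sqrt J$ and does not decrease when $J$ is enlarged.
If $J\neq R$, it is at most the number of generators of $J$
\cite[Section~9.1]{BH98}. The \emph{grade} of an arbitrary ideal is the supremum
of the grades of its finitely generated subideals. The \emph{finitistic
dimension} of $R$ is the supremum of the projective dimensions of the perfect
modules.

\begin{lem}\label{l:bounds}
The grade of a maximal ideal $\fm$ is bounded above by the height of $\fm$, by
the weak global dimension of $R$, and by the finitistic dimension of $R$.
\end{lem}
\begin{proof}
For the height see \cite[Lemma~3.2]{AT09}. Let $J\subseteq\fm$ be finitely
generated with $\grade J\ge g\ge1$. The terms of $K(J)^\vee$ in degrees
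$0,\dots,g$ form a finite free resolution of a module $C$, and
$\Tor_g^R(C,R/J)\cong R/J\ne0$. This gives the other two bounds.
\end{proof}

\subsection{t-structures and Thomason filtrations}
A \emph{t-structure} on a triangulated category is a pair $(\cU,\cV)$ of full
subcategories, closed under isomorphisms, such that $\cU[1]\subseteq\cU$,
$\cV[-1]\subseteq\cV$, $\Hom(\cU[1],\cV)=0$, and every object $P$ fits in a
triangle
$$
U\longrightarrow P\longrightarrow V\overset{+}{\longrightarrow}
\qquad\text{with }U\in\cU[1]\text{ and }V\in\cV.
$$
We call it the \emph{truncation triangle} of $P$; it is unique up to isomorphism.
Both classes are closed under extensions, and $\cU$ is the left orthogonal of
$\cV[-1]$. The object $V$ does not change if $P$ is replaced by the cone of a
morphism from an object of $\cU[1]$ to $P$. The t-structure is \emph{bounded} if
every $P$ satisfies $P[j]\in\cU$ and $P[-j]\in\cV$ for $j\gg0$.

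A subset $Z\subseteq\Spec R$ is \emph{Thomason} if it is a union of sets $V(J)$
with $J$ finitely generated. In this case each element of a module supported in
$Z$ is annihilated by a finitely generated ideal $J$ with $V(J)\subseteq Z$
\cite[Theorem~2.2]{GP08}. We write $\Perf_Z(R)$ for the category of perfect
complexes whose cohomology is supported in $Z$. A \emph{Thomason filtration} is a
decreasing sequence $\Phi=(\Phi(n))_{n\in\Z}$ of Thomason subsets. Given $\Phi$,
we let $\cT_n$ be the class of modules supported in $\Phi(n)$. It is closed under
submodules, quotients, extensions and localisations.

\begin{prop}\label{p:filtration}
Let $Z$ be a Thomason subset and let $(\cU,\cV)$ be a t-structure on
$\Perf_Z(R)$. There is a Thomason filtration $\Phi$, with $\Phi(n)\subseteq Z$
for all $n$, such that:
\begin{enumerate}
\item[(i)] a complex $P\in\Perf_Z(R)$ lies in $\cU$ if and only if
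$H^j(P)\in\cT_j$ for all $j$;
\item[(ii)] if $X$ is a bounded complex with $H^j(X)\in\cT_{j+1}$ for all $j$,
then $\Hom_{\De(R)}(X,\cV)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\overline\cU$ be the closure of $\cU$ in $\De(R)$ under coproducts and
extensions. It is the aisle of a compactly generated t-structure
\cite[Theorem~A.1]{AJSo03}. By \cite[Section~5]{Hrb20} and
\cite[Lemma~3.6]{HHZ21} (see also \cite[Section~3]{MP21}), there is a Thomason
filtration $\Phi$ such that a bounded below complex $X$ lies in $\overline\cU$ if
and only if $H^j(X)\in\cT_j$ for all $j$. The objects of $\overline\cU$ are
supported in $Z$, so $\Phi(n)\subseteq Z$. Moreover
$\Hom_{\De(R)}(\overline\cU[1],\cV)=0$. This gives (ii), and also
$\overline\cU\cap\Perf_Z(R)=\cU$, which is (i).
\end{proof}

By (i), for a finitely generated ideal $J$ with $V(J)\subseteq Z$ we have
\begin{equation}\label{e:koszul}
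V(J)\subseteq\Phi(n)\iff K(J)[-n]\in\cU.
\end{equation}
In particular, $\Phi$ is determined by the t-structure. We call the t-structure
\emph{separated} if $\bigcap_n\Phi(n)=\emptyset$.

\subsection{The middle perversity}\label{ss:perverse}
Let $A$ be a regular local ring, always understood to be noetherian. Then
$\Perf(A)$ is the bounded derived category of finitely generated modules. For
$P\in\Perf(A)$ and $\fp\in\Spec A$ put
$\depth P_\fp=\inf\{i\mid H^i_{\fp A_\fp}(P_\fp)\ne0\}$. The functions
$\lfloor\hgt\fp/2\rfloor$ and
$\hgt\fp-\lfloor\hgt\fp/2\rfloor=\lceil\hgt\fp/2\rceil$ do not decrease under
specialisation. Hence, by the theorem on perverse coherent sheaves of Deligne,
Bezrukavnikov and Kashiwara (\cite[Theorem~3.10]{AB10}; cf.\ \cite{Kas04} and
\cite[Theorem~6.9]{AJS10}), the classes
\begin{align*}
\cU_A&=\{P\in\Perf(A)\mid \sup P_\fp\le\lfloor\hgt\fp/2\rfloor
  \text{ for all }\fp\},\\
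\cV_A&=\{P\in\Perf(A)\mid \depth P_\fp\ge\lfloor\hgt\fp/2\rfloor
  \text{ for all }\fp\}
\end{align*}
form a t-structure on $\Perf(A)$. We write $\tau_A(P)\in\cV_A$ for the third
vertex of the truncation triangle of $P$. By local duality,
$H^i_{\fp A_\fp}(P_\fp)$ is the Matlis dual of $H^{\hgt\fp-i}(P^\vee)_\fp$, so
that
\begin{equation}\label{e:dual}
\cV_A=\{P\in\Perf(A)\mid \sup(P^\vee)_\fp\le\lceil\hgt\fp/2\rceil
  \text{ for all }\fp\}.
\end{equation}

\section{A criterion for the regular coherence}
\label{s:criterion}

Throughout this section $R$ is an arbitrary commutative ring and $Z$ is a
Thomason subset of $\Spec R$. The first lemma is the recursive step. It says that
a finitely presented module supported at one level of the filtration differs from
a perfect complex only by modules supported at the next level. It is the
counterpart for perfect complexes of the comparison, made in
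\cite[Sections~5 and~6]{MP21}, between a torsion module and the object it
determines in the heart.

\begin{lem}\label{l:step}
Let $(\cU,\cV)$ be a t-structure on $\Perf_Z(R)$ with filtration $\Phi$, and let
$M\in\cT_n$ be finitely presented. There are perfect complexes $U,V$ and a
triangle
$$
\tau^{\ge n}U\longrightarrow M[-n]\longrightarrow V\overset{+}{\longrightarrow}
$$
such that $V\in\De^{\ge n}(R)$ and $H^j(U)\in\cT_{n+1}$ for all $j\ge n$.
\end{lem}
\begin{proof}
Choose a finitely generated ideal $J$ with $JM=0$ and $V(J)\subseteq\Phi(n)$. Let
$G$ be a finite free presentation of $M$, placed in degrees $-1$ and $0$, and set
$P=(G\otimes_RK(J))[-n]$. Then $P$ is perfect, its cohomology lies in $\cT_n$,
and $\tau^{\ge n}P\cong M[-n]$. Let $U\to P\to V\overset{+}{\to}$ be its
truncation triangle. By Proposition~\ref{p:filtration}(i) we have
$H^j(U)\in\cT_{j+1}$ for all $j$, and $\cT_{j+1}\subseteq\cT_{n+1}$ for $j\ge n$.

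For $j<n$, the outer terms of the exact sequence
$H^j(P)\to H^j(V)\to H^{j+1}(U)$ lie in $\cT_{j+1}$, hence so does $H^j(V)$. By
Proposition~\ref{p:filtration}(ii) the morphism $\tau^{\le n-1}V\to V$ is zero.
As it induces isomorphisms on cohomology in degrees $<n$, we get
$V\in\De^{\ge n}(R)$.

Therefore $P\to V$ factors through $M[-n]$. Complete the second factor to a
triangle $W\to M[-n]\to V\overset{+}{\to}$; then $W\in\De^{\ge n}(R)$. The
octahedral axiom gives a triangle $\tau^{\le n-1}P\to U\to W\overset{+}{\to}$,
whence $W\cong\tau^{\ge n}U$.
\end{proof}

\begin{thm}\label{t:criterion}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] every finitely presented $R$-module supported in $Z$ is perfect;
\item[(b)] the standard t-structure of $\De(R)$ restricts to $\Perf_Z(R)$;
\item[(c)] $\Perf_Z(R)$ has a separated bounded t-structure.
\end{enumerate}
\end{thm}
\begin{proof}
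``(a)$\Rightarrow$(b)''\enspace By (P1), the highest cohomology of a complex of
$\Perf_Z(R)$ is perfect. Removing it and arguing by induction, we see that all
the cohomologies are perfect. Hence so are the standard truncations.

\noindent``(b)$\Rightarrow$(c)''\enspace The restricted t-structure is bounded,
and $\Phi(1)=\emptyset$ by \eqref{e:koszul}.

\noindent``(c)$\Rightarrow$(a)''\enspace Let $\Phi$ be the filtration of the
given t-structure, and fix a maximal ideal $\fm$. Call an $R_\fm$-module $N$
\emph{good} if it is perfect over $R_\fm$ and $\Tor_i^R(N,R^I)=0$ for all $i>0$
and all sets $I$. We prove, by descending induction on $n$, that every finitely
presented $R_\fm$-module $N$ belonging to $\cT_n$ is good.

For $n\gg0$ we have $\fm\notin\Phi(n)$ by separatedness, so $N=N_\fm=0$. Assume
the claim for $n+1$, and let $N\in\cT_n$. It is annihilated by a finitely
generated ideal $J$ of $R$ with $V(J)\subseteq\Phi(n)$. Clearing denominators in
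a presentation of $N$ and reducing modulo $J$, we find a finitely presented
$R$-module $M\in\cT_n$ with $M_\fm\cong N$. Let $U$ and $V$ be given by
Lemma~\ref{l:step}.

The modules $H^j(U)_\fm$ with $j\ge n$ are good. This is clear for large $j$.
Suppose it holds in all degrees greater than some $j\ge n$. Then
$(\tau^{\ge j+1}U)_\fm$ is perfect, hence so is $(\tau^{\le j}U)_\fm$. By (P1)
the $R_\fm$-module $H^j(U)_\fm$ is finitely presented. It belongs to $\cT_{n+1}$,
so it is good by the hypothesis on $n+1$.

It follows that $(\tau^{\ge n}U)_\fm$ is perfect over $R_\fm$, and that its
derived tensor product with $R^I$ lies in $\De^{\ge n}(R)$. The complex $V_\fm$
has the same two properties: the second one follows from (P3), because $V$ is
perfect over $R$ and lies in $\De^{\ge n}(R)$. By the triangle of
Lemma~\ref{l:step}, $N[-n]$ has both properties too. This means that $N$ is good,
and completes the induction.

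Now let $M$ be any finitely presented module supported in $Z$. Its support is
$V(J)$, where $J$ is its zeroth Fitting ideal. By boundedness, $K(J)[-n]\in\cU$
for some $n$, so $M\in\cT_n$ by \eqref{e:koszul}. Thus $M_\fm$ is good for every
maximal ideal $\fm$, and $M$ is perfect by Lemma~\ref{l:products}.
\end{proof}

The next lemma is a pointwise form of the way in which the finitistic dimension
enters \cite{Nee24,BCMPZ24}.

\begin{lem}\label{l:grade}
Let $\Phi$ be the filtration of a bounded t-structure $(\cU,\cV)$ on
$\Perf_Z(R)$. Every maximal ideal $\fm\in\bigcap_n\Phi(n)$ has infinite grade.
\end{lem}
\begin{proof}
Choose a finitely generated ideal $J_0\subseteq\fm$ with $V(J_0)\subseteq Z$, and
an integer $c$ with $K(J_0)[-c]\in\cV$. Given $n$, choose a finitely generated
ideal $J\subseteq\fm$ with $V(J)\subseteq\Phi(n)$. By \eqref{e:koszul},
$\Hom_{\De(R)}(K(J)[i-n],K(J_0)[-c])=0$ for all $i\ge1$. In other words,
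$K(J)^\vee\otimes_RK(J_0)\in\De^{\ge n-c}(R)$. If $\mu$ is the number of chosen
generators of $J_0$, then $K(J_0)\cong K(J_0)^\vee[\mu]$. Hence
$\grade(J+J_0)\ge n-c+\mu$, and $n$ is arbitrary.
\end{proof}

\begin{thm}\label{t:finite_grade}
Suppose that every maximal ideal belonging to $Z$ has finite grade. Then
$\Perf_Z(R)$ has a bounded t-structure if and only if every finitely presented
module supported in $Z$ is perfect.

In particular, if all the maximal ideals of $R$ have finite grade, then
$\Perf(R)$ has a bounded t-structure if and only if $R$ is regular coherent.
\end{thm}
\begin{proof}
The set $\bigcap_n\Phi(n)$ is closed under specialisation and contained in $Z$.
By Lemma~\ref{l:grade} it contains no maximal ideal. So every bounded t-structure
on $\Perf_Z(R)$ is separated, and Theorem~\ref{t:criterion} applies.
\end{proof}

\section{A crucial extension of regular local rings}
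\label{s:extension}

By Theorem~\ref{t:criterion}, a counterexample needs a filtration in which some
point belongs to all the levels, so that the recursion has no place to start. We
shall obtain it as a limit of filtrations of finite length. This section
describes one step of the limit process.

\subsection{The construction}
A \emph{marked ring} is a regular local ring $(A,\fm)$ of odd dimension
$h=2a+1\ge5$, together with three elements $t_1,t_2,t_3$ that are part of a
regular system of parameters. Fix a marked ring, a regular system of parameters
$t_1,\dots,t_h$ extending the marking, and an integer $e\ge1$. Put
$$
A'=A[u_1,\dots,u_h]_{\fm A[u_1,\dots,u_h]},\qquad s=u_1t_1+\dots+u_ht_h.
$$
The ring $A'$ is flat over $A$, and it is regular local with regular system of
parameters $t_1,\dots,t_{h-1},s$. Next put
\begin{gather*}
S=A'[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1-t_1,\ x_2y_2-t_2,\ x_3y_3-t_3),\\
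X=(x_1x_2x_3)^e,\qquad Y=(y_1y_2y_3)^e,\qquad f=s-X-Y.
\end{gather*}
Let $\fn$ be the maximal ideal of $S$ generated by $\fm$, the $x_i$ and the
$y_i$, and define
$$
B=B(A,e)=S_\fn/(f).
$$
The four equations defining $B$ have linear parts $\pm t_1,\pm t_2,\pm t_3,s$.
Hence $B$ is a regular local ring of dimension $h+2=2(a+1)+1$, with regular
system of parameters
$$
x_1,x_2,x_3,y_1,y_2,y_3,t_4,\dots,t_{h-1}.
$$
We denote its maximal ideal again by $\fn$, and we mark $B$ by $y_1,y_2,y_3$. The
homomorphism $A\to B$ is local. For $P\in\Perf(A)$ we abbreviate $P\lten_AB$ to
$P_B$.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\Z^3$. We grade
$S$ by $\deg A'=0$, $\deg x_i=\epsilon_i$ and $\deg y_i=-\epsilon_i$. For
$w\in\Z^3$ write $w_i^\pm=\max\{\pm w_i,0\}$. The component of $S$ of degree $w$
is the free $A'$-module on $z^w=\prod_ix_i^{w_i^+}y_i^{w_i^-}$, and
\begin{equation}\label{e:mult}
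x_i^jz^w=t_i^{\min\{j,w_i^-\}}z^{w+j\epsilon_i},\qquad
y_i^jz^w=t_i^{\min\{j,w_i^+\}}z^{w-j\epsilon_i}.
\end{equation}
In particular $S$ is flat over $A$, and $N\lten_AB$ is the cone of $f$ acting on
$(N\otimes_AS)_\fn$, for every $A$-module $N$. The fibre $S/\fm S$ is the
three-dimensional complete intersection $(A'/\fm A')[x,y]/(x_1y_1,x_2y_2,x_3y_3)$.
We say that a finitely generated $A$-module $N$ has \emph{positive depth} if
$\fm\notin\Ass N$.

\begin{lem}\label{l:almost_flat}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $N$ is a finitely generated $A$-module of positive depth, then
$\Tor_i^A(N,B)=0$ for all $i>0$. In particular, $A\to B$ is injective.
\item[(ii)] If $\fq\in\Spec B$ lies over $\fp\in\Spec A$, then
$\hgt\fq\ge\min\{\hgt\fp,2a\}$.
\item[(iii)] The ideal $(x_1,x_2,y_3,t_4,\dots,t_{h-1})$ of $B$ is a minimal
prime of $\fm B$, of height $2a$.
\end{enumerate}
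\end{lem}
\begin{proof}
(i) The associated primes of $N\otimes_AA'$ are the ideals $\fp A'$ with
$\fp\in\Ass N$, and $s\in\fp A'$ only if $\fp=\fm$. So $s$ is regular on
$N\otimes_AA'$, hence on $N\otimes_AS$. The latter module is $\Z^3$-graded, so
its associated primes are homogeneous. If one of them contained $f$, it would
contain the component of degree zero of $f$, which is $s$. Thus $f$ is regular on
$N\otimes_AS$, and the Tor groups vanish. Taking $N=A/(b)$ for
$0\ne b\in\fm$, we see that $b$ is regular on $B$.

(ii) By flatness, $\dim S_\fn/\fp S_\fn=\dim A/\fp+3$. If $\fp\ne\fm$, then $f$
is regular on this ring by the proof of (i). So $\dim B/\fp B=\dim A/\fp+2$,
which gives $\hgt\fp B=\hgt\fp$. If $\fp=\fm$, then $\dim B/\fm B\le3$, which
gives $\hgt\fm B\ge h-1=2a$.

(iii) This ideal is generated by $h-1=2a$ regular parameters. It contains
$t_1,\dots,t_{h-1}$ and $s=X+Y$, hence it contains $\fm B$. It is minimal over
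$\fm B$ by (ii).
\end{proof}

\subsection{Modules of finite length}
Both features of the extension that we need are contained in the following
computation. Part (i) says that embedded points are reproduced. Part (ii) will
imply that the obstructions to perversity shrink.

\begin{prop}\label{p:key}
Let $L$ be an $A$-module of finite length annihilated by $t_1^r,t_2^r,t_3^r$,
where $1\le r\le e$.
\begin{enumerate}
\item[(i)] If $L\ne0$, then $H^0_\fn(L\otimes_AB)\ne0$.
\item[(ii)] Every quotient of finite length of $H^1_\fn(L\otimes_AB)$ is
annihilated by $y_1^{r-1},y_2^{r-1},y_3^{r-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $F=L\otimes_AS$. Local cohomology at the maximal ideal $\fn$ is not affected
by localising at $\fn$. So we may work with $S$-modules, and replace
$L\otimes_AB$ by $F/fF$.

\smallskip
\noindent\emph{Step 1: the kernel of $f$.}
Let $\ell\in L\otimes_AA'$ and $j\ge1$, and write $\mathbf1=(1,1,1)$. Since
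$e\ge r$, the rules \eqref{e:mult} give in $F$
$$
X^j\ell z^w=\Bigl(\prod_it_i^{w_i^-}\Bigr)\ell z^{w+je\mathbf1},\qquad
Y^j\ell z^w=\Bigl(\prod_it_i^{w_i^+}\Bigr)\ell z^{w-je\mathbf1}.
$$
Hence $\Ker X^j=\Ker X$ and $\Ker Y^j=\Ker Y$ on $F$. Moreover $XY=(t_1t_2t_3)^e$
annihilates $F$. Suppose $f\xi=0$ with $\xi\in F$. Multiplying by $X$ we get
$X^2\xi=sX\xi$. Thus $X^{j+1}\xi=s^jX\xi=0$ for $j\gg0$, and so $X\xi=0$. In the
same way $Y\xi=0$, and then $s\xi=0$. Therefore the kernel of $f$ on $F$ is
$$
K=\Ker s\cap\Ker X\cap\Ker Y.
$$

\smallskip
\noindent\emph{Step 2: reduction to graded modules.}
Let $L'$ be the kernel of $s$ on $L\otimes_AA'$; it is nonzero if $L$ is. The
kernel of $s$ on $F$ is $F'=L'\otimes_{A'}S$. Both $F$ and $F/F'$ have finite
filtrations with factors $S/\fm S$, so their local cohomology at $\fn$ vanishes
in degrees $\le2$. From the exact sequences
$$
0\to F/K\xrightarrow{\,f\,}F\to F/fF\to0,\qquad 0\to F'/K\to F/K\to F/F'\to0
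$$
we obtain
\begin{equation}\label{e:shift}
H^j_\fn(F/fF)\cong H^{j+1}_\fn(F'/K)\qquad\text{for }j=0,1.
\end{equation}
From now on the kernels of $X$ and $Y$ are taken in $F'$. Consider the graded
modules
$$
G^+=F'/\Ker Y,\qquad G^-=F'/\Ker X,\qquad C=F'/(\Ker X+\Ker Y).
$$
By Step~1 there is an exact sequence
\begin{equation}\label{e:MV}
0\longrightarrow F'/K\longrightarrow G^+\oplus G^-\longrightarrow C
\longrightarrow0 .
\end{equation}
As $x_i^rY$ and $y_i^rX$ are multiples of $t_i^r$, the element $x_i^r$
annihilates $G^+$ and $y_i^r$ annihilates $G^-$. So $C$ has finite length. Its
component of degree zero is $L'$, because $X$ and $Y$ are injective on the
component of degree zero of $F'$. By Step~1, $Y$ is regular on $G^+$ and $X$ is
regular on $G^-$, so $H^0_\fn(G^\pm)=0$.

Now \eqref{e:shift} and \eqref{e:MV} show that $C$ embeds in $H^0_\fn(F/fF)$,
which proves (i). They also show that
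\begin{equation}\label{e:H1}
H^1_\fn(F/fF)\cong H^2_\fn(G^+)\oplus H^2_\fn(G^-).
\end{equation}

\smallskip
\noindent\emph{Step 3: the degrees of $D=H^2_\fn(G^+)$.}
Fix $i\in\{1,2,3\}$. The element $y_i$ is regular on $G^+$, since $Y$ is. We have
$G^+_w=0$ when $w_i\ge r$, and $y_iG^+_{w+\epsilon_i}=G^+_w$ when $w_i\le-1$.
Hence $G^+/y_iG^+$ is concentrated in the degrees $w$ with $0\le w_i\le r-1$.
This module is annihilated by a power of the ideal generated by
$\fm,x_1,x_2,x_3,y_i$. So its local cohomology at $\fn$ is computed by the
\v Cech complex on the two elements $y_k$ with $k\ne i$, and it is concentrated
in the same range of $w_i$. The exact sequence
$$
H^1_\fn(G^+/y_iG^+)_w\longrightarrow D_{w+\epsilon_i}
\xrightarrow{\ y_i\ }D_w\longrightarrow H^2_\fn(G^+/y_iG^+)_w
$$
shows that its middle map is bijective whenever $w_i\le-1$ or $w_i\ge r$. This
has two consequences.
\begin{itemize}
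\item If $w_i\le0$, all powers of $y_i$ are injective on $D_w$. Every element of
$D$ is annihilated by a power of $y_i$, so $D_w=0$.
\item If $w_i\ge r$, then $D_w\subseteq y_i^jD$ for all $j$. So $D_w$ maps to
zero in every quotient of $D$ of finite length.
\end{itemize}
Thus a quotient of $D$ of finite length is the sum of the images of the $D_w$
with $1\le w_i\le r-1$. Multiplication by $y_i^{r-1}$ carries these components
into the first range above, and multiplication by $x_i^{r-1}$ carries them into
the second. So the quotient is annihilated by both $x_i^{r-1}$ and $y_i^{r-1}$.

Exchanging the $x_k$ with the $y_k$, we get the same conclusion for
$H^2_\fn(G^-)$. Assertion (ii) now follows from \eqref{e:H1}.
\end{proof}

\subsection{Perverse truncations}
Let $V\in\cV_A$. By \eqref{e:dual}, $V^\vee$ has no cohomology in degrees greater
than $a+1$, and $H^{a+1}(V^\vee)$ is supported at $\fm$. Indeed $\{\fm\}$ is the
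last nonempty level of the Thomason filtration given by
$\lceil\hgt\fp/2\rceil$. By local duality, $H^a_\fm(V)$ has finite length, and it
vanishes exactly when this last level does not contribute to $V^\vee$. We set
$$
\cV_A^\circ=\{V\in\cV_A\mid H^a_\fm(V)=0\}=\{V\in\cV_A\mid\sup V^\vee\le a\}.
$$

\begin{defn}
The \emph{obstruction} of $P\in\Perf(A)$ is the module of finite length
$\Theta_A(P)=H^a_\fm(\tau_A(P))$. Its \emph{order} $\nu_A(P)$ is the least
$r\ge0$ such that $t_1^r,t_2^r,t_3^r$ annihilate $\Theta_A(P)$.
\end{defn}

Thus $\nu_A(P)=0$ if and only if $\tau_A(P)\in\cV_A^\circ$. The same definitions
apply to the marked ring $B$, with $a+1$ and $y_1,y_2,y_3$ in place of $a$ and
$t_1,t_2,t_3$.

\begin{lem}\label{l:base_change}
The functor $P\mapsto P_B$ sends $\cU_A$ into $\cU_B$ and $\cV_A^\circ$ into
$\cV_B^\circ$.
\end{lem}
\begin{proof}
Let $\fq\in\Spec B$ lie over $\fp$, and put $d=\min\{\hgt\fp,2a\}$. Then
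$d\le\hgt\fq$ by Lemma~\ref{l:almost_flat}(ii). If $U\in\cU_A$, then (P2) gives
$$
\sup(U_B)_\fq=\sup U_\fp\le\lfloor\hgt\fp/2\rfloor=\lfloor d/2\rfloor
\le\lfloor\hgt\fq/2\rfloor .
$$
If $V\in\cV_A^\circ$, then (P2) and \eqref{e:dual} give
$$
\sup((V_B)^\vee)_\fq=\sup(V^\vee)_\fp\le\min\{\lceil\hgt\fp/2\rceil,a\}
=\lceil d/2\rceil .
$$
The last number is at most $\lceil\hgt\fq/2\rceil$ and at most $a$, so
$V_B\in\cV_B^\circ$.
\end{proof}

\begin{prop}\label{p:drop}
Let $P\in\Perf(A)$. If $\nu_A(P)\le e$, then
$$
\nu_B(P_B)\le\max\{\nu_A(P)-1,0\}.
$$
\end{prop}
\begin{proof}
Put $V=\tau_A(P)$, $L=\Theta_A(P)$ and $r=\nu_A(P)$. By
Lemma~\ref{l:base_change} we have $\tau_B(P_B)\cong\tau_B(V_B)$. The same lemma
settles the case $r=0$, so assume $r\ge1$.

Since $\mathbf R\Gamma_\fm V\in\De^{\ge a}(A)$, there is a morphism
$L[-a]\to\mathbf R\Gamma_\fm V\to V$. Its cone $\overline V$ is perfect and
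agrees with $V$ away from $\fm$, and
$\mathbf R\Gamma_\fm\overline V\in\De^{\ge a+1}(A)$. Hence
$\overline V\in\cV_A^\circ$, and so $\overline V_B\in\cV_B^\circ$.

Let $H=L\otimes_AB$, and let $T$ be the largest submodule of $H$ of dimension
$\le1$. Complete the natural morphism to a triangle
$$
U'\longrightarrow L_B[-a]\longrightarrow(H/T)[-a]\overset{+}{\longrightarrow}.
$$
We claim that this is a truncation triangle. The cohomology of $U'$ consists of
$\Tor_1^A(L,B)$ in degree $a-1$ and $T$ in degree $a$. The first module is
supported in heights $\ge2a$, by Lemma~\ref{l:almost_flat}(ii), and the second in
heights $\ge2a+2$. Hence $U'\in\cU_B[1]$. The complex $(H/T)[-a]$ has depth
$\ge a$ at every prime, which is what $\cV_B$ requires in heights $\le2a+1$. The
primes of height $2a+2$ or $2a+3$ are not associated to $H/T$, so the depth there
is $\ge a+1$. Hence $(H/T)[-a]\in\cV_B$, as claimed.

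Let $V'$ be the cone of the composite $U'\to L_B[-a]\to V_B$. The octahedral
axiom gives a triangle
$$
(H/T)[-a]\longrightarrow V'\longrightarrow\overline V_B
\overset{+}{\longrightarrow}.
$$
Thus $V'\in\cV_B$, and $V'\cong\tau_B(V_B)$. As $\overline V_B\in\cV_B^\circ$,
its local cohomology at $\fn$ vanishes in degrees $\le a+1$. Consequently
$$
\Theta_B(P_B)\cong H^{a+1}_\fn(V')\cong H^1_\fn(H/T).
$$
This module has finite length, being an obstruction. It is a quotient of
$H^1_\fn(H)$, since $H^2_\fn(T)=0$. By Proposition~\ref{p:key}(ii) it is
annihilated by $y_1^{r-1},y_2^{r-1},y_3^{r-1}$.
\end{proof}

\section{Thomason filtrations of infinite length}
\label{s:infinite_length}

Fix a countable marked ring $(A_0,\fm_0)$. We construct recursively integers
$1\le e_0\le e_1\le\cdots$ and countable marked rings
$$
A_{n+1}=B(A_n,e_n).
$$
Let $\fm_n$ be the maximal ideal of $A_n$ and let $h_n=h_0+2n$ be its dimension.
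Put $M_n=A_n/\fm_0A_n$. As $A_n$ is countable, $\Perf(A_n)$ has countably many
isomorphism classes. Once $A_n$ has been constructed, we list representatives
$P_{n,0},P_{n,1},\dots$ of them. We then choose $e_n$, not smaller than its
predecessor, so large that
\begin{enumerate}
\item[(E1)] $\nu_{A_n}(P_{m,j}\lten_{A_m}A_n)\le e_n$ for all $m,j\le n$;
\item[(E2)] the $e_n$-th powers of the three marked parameters of $A_n$
annihilate $H^0_{\fm_n}(M_n)$.
\end{enumerate}
These are finitely many conditions. The transition maps are injective and local,
so
$$
R=\bigcup_{n\ge0}A_n
$$
is a countable local domain. We set $M=R/\fm_0R$.

\subsection{The t-structure}
Let $\cU$ be the class of complexes isomorphic to $U\lten_{A_n}R$ for some $n$
and some $U\in\cU_{A_n}$. Let $\cV$ be the class of complexes isomorphic to
$V\lten_{A_n}R$ for some $n$ and some $V\in\cV_{A_n}^\circ$.

\begin{prop}\label{p:t-structure}
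The pair $(\cU,\cV)$ is a bounded t-structure on $\Perf(R)$.
\end{prop}
\begin{proof}
A perfect complex over the local ring $R$ is represented by finitely many
matrices, so it is extended from some $A_n$. For $P,Q\in\Perf(A_n)$ we have
$$
\Hom_{\De(R)}(P\lten_{A_n}R,\,Q\lten_{A_n}R)\cong
\varinjlim_{m\ge n}\Hom_{\De(A_m)}(P\lten_{A_n}A_m,\,Q\lten_{A_n}A_m).
$$
Together with Lemma~\ref{l:base_change}, this gives
$\Hom_{\De(R)}(\cU[1],\cV)=0$. The inclusions $\cU[1]\subseteq\cU$ and
$\cV[-1]\subseteq\cV$ are clear.

Consider a perfect complex $P_{m,j}\lten_{A_m}R$, and for $n\ge m$ put
$\nu_n=\nu_{A_n}(P_{m,j}\lten_{A_m}A_n)$. By (E1) and Proposition~\ref{p:drop},
$\nu_{n+1}\le\max\{\nu_n-1,0\}$ for all $n\ge\max\{m,j\}$. Hence $\nu_n=0$ for
some $n$. For this $n$, the truncation triangle of $P_{m,j}\lten_{A_m}A_n$ has
its outer vertices in $\cU_{A_n}[1]$ and $\cV_{A_n}^\circ$. Extending it to $R$
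gives the required triangle.

Finally, let $P\in\Perf(A_n)$ and $i\gg0$. Then $P[i]$ and
$(P[-i])^\vee\cong P^\vee[i]$ lie in $\De^{\le0}(A_n)$. So $P[i]\in\cU_{A_n}$
and $P[-i]\in\cV_{A_n}^\circ$, and the t-structure is bounded.
\end{proof}

\subsection{The modules}
We now show that the standard t-structure behaves in the opposite way.

\begin{lem}\label{l:tor}
Let $N$ be a finitely generated $A_n$-module.
\begin{enumerate}
\item[(i)] If $N$ has positive depth, then $\Tor_i^{A_n}(N,R)=0$ for all $i>0$.
\item[(ii)] In general $\Tor_i^{A_n}(N,R)=0$ for $i\ge2$, and
$\Tor_1^{A_n}(N,R)$ is annihilated by a power of $\fm_n$.
\item[(iii)] If $F_2\to F_1\to F_0$ is an exact sequence of finitely generated
free $R$-modules, then the cokernel of $F_1\to F_0$ is perfect.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma~\ref{l:almost_flat}(i), $N\lten_{A_n}A_{n+1}$ is a module. Its
projective dimension is at most $h_n<h_{n+1}$, so it has positive depth by the
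Auslander--Buchsbaum formula. By induction $N\lten_{A_n}A_m$ is a module for all
$m\ge n$, and we pass to the limit.

(ii) Apply (i) to a first syzygy of $N$ and to $N/H^0_{\fm_n}(N)$. The second
application shows that $\Tor_1^{A_n}(N,R)$ is a quotient of
$\Tor_1^{A_n}(H^0_{\fm_n}(N),R)$.

(iii) The sequence is extended from a complex $F_2'\to F_1'\to F_0'$ of finitely
generated free modules over some $A_n$. Let $N$ be the cokernel of
$F_1'\to F_0'$. By adding a free summand to $F_2'$ we obtain the beginning of a
free resolution of $N$. Hence $\Tor_1^{A_n}(N,R)$ is a quotient of the middle
homology of $F_2\to F_1\to F_0$, which is zero. By (ii), the module
$N\otimes_{A_n}R$ coincides with $N\lten_{A_n}R$, and this complex is perfect.
\end{proof}

\begin{prop}\label{p:infinite_fd}
The $R$-module $M=R/\fm_0R$ has infinite flat dimension.
\end{prop}
\begin{proof}
Put $L_n=H^0_{\fm_n}(M_n)$. The module $M_n/L_n$ has positive depth, so
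Lemma~\ref{l:almost_flat}(i) gives an embedding
$$
L_n\otimes_{A_n}A_{n+1}\lhook\joinrel\longrightarrow M_{n+1}.
$$
We have $L_0=A_0/\fm_0\ne0$. By (E2) and Proposition~\ref{p:key}(i), it follows
by induction that $L_n\ne0$ for all $n$.

Fix $n$, write $B=A_{n+1}$, and let $\fq\subset B$ be the prime of
Lemma~\ref{l:almost_flat}(iii). The support of $L_n\otimes_{A_n}B$ is
$V(\fm_nB)$, and $\fq$ is minimal in it. Hence $\fq\in\Ass M_{n+1}$, and we may
choose an embedding $B/\fq\to M_{n+1}$. Tensoring it with $R$ gives a map
$$
\iota\colon R/\fq R\longrightarrow M.
$$
By Lemma~\ref{l:tor}(ii), applied to the cokernel of the embedding, the kernel of
$\iota$ is annihilated by a power of $\fm_{n+1}$. On the other hand,
$B/(\fq,y_1)$ is a regular local ring of dimension two, so
$\Tor_1^B(B/(\fq,y_1),R)=0$ by Lemma~\ref{l:tor}(i). This means that $y_1$ is
regular on $R/\fq R$. Hence $\iota$ is injective, and $(0:_M\fq)\ne0$.

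The ideal $\fq$ is generated by $h_n-1$ regular parameters, and $B/\fq$ has
positive depth. By Lemma~\ref{l:tor}(i), the Koszul complex over $R$ on these
parameters resolves $R/\fq R$. Therefore
$$
\Tor^R_{h_n-1}(R/\fq R,M)\cong(0:_M\fq)\ne0 .
$$
This holds for every $n$, and $h_n$ tends to infinity.
\end{proof}

\begin{thm}\label{t:counterexample}
Every countable regular local ring is dominated by a countable local domain $R$,
which is the union of an ascending chain of regular local rings and has the
following properties:
\begin{enumerate}
\item[(i)] $\Perf(R)$ has a bounded t-structure;
\item[(ii)] some finitely generated ideal of $R$ is neither finitely presented
nor of finite flat dimension; in particular, $R$ is not coherent;
\item[(iii)] $R_\fp$ is regular coherent for every non-maximal prime $\fp$.
\end{enumerate}
\end{thm}
\begin{proof}
After adjoining variables and localising, we may assume that the given ring has
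odd dimension $\ge5$. Mark it, call it $A_0$, and let $R$ be as above. Assertion
(i) is Proposition~\ref{p:t-structure}.

For (ii), take the ideal $\fm_0R$. It has infinite flat dimension by
Proposition~\ref{p:infinite_fd}. If it were finitely presented, then $M$ would be
perfect by Lemma~\ref{l:tor}(iii), contradicting the same proposition.

For (iii), note that $\fm_n\not\subseteq\fp$ for $n\gg0$. A finitely presented
$R_\fp$-module has the form $N\otimes_{A_n}R_\fp$, with $n$ this large and $N$
finitely generated over $A_n$. By Lemma~\ref{l:tor}(ii) it coincides with
$N\lten_{A_n}R_\fp$, which is perfect.
\end{proof}

\begin{rem}\label{r:sharp}
By Theorem~\ref{t:criterion}, the t-structure just constructed is not separated:
the maximal ideal of $R$ lies in all the levels of its filtration. Thus neither
the separatedness in Theorem~\ref{t:criterion}(c) nor the hypothesis on the grade
in Theorem~\ref{t:finite_grade} can be omitted. By Lemma~\ref{l:tor}(iii),
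applied to a high syzygy, every bounded pseudo-coherent complex over $R$ is
perfect. So the singularity category of $R$, in the sense of \cite{BCMPZ24}, is
zero.
\end{rem}

\section{Applications}
\label{s:applications}

\subsection{When the ring has finite dimension}
Theorem~\ref{t:finite_grade} and Lemma~\ref{l:bounds} give the affine conjecture
of \cite{AGH19} without its noetherian hypothesis.

\begin{cor}\label{c:finite_dimension}
Let $R$ be a commutative ring of finite Krull dimension, or of finite weak global
dimension, or of finite finitistic dimension. Then $\Perf(R)$ has a bounded
t-structure if and only if $R$ is regular coherent.
\end{cor}

For a ring of finite weak global dimension, this says that a bounded t-structure
exists exactly when the ring is coherent. The singularity category of such a ring
is always zero, so coherence is a new obstruction.

\begin{exmpl}
Let $k$ be a perfect field of characteristic $p$, and let $R$ be the perfect
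closure of a finitely generated $k$-algebra. Then $R$ has finite global dimension
\cite[Section~11]{BS17}, and $\Perf(R)$ has a bounded t-structure if and only if
$R$ is coherent. For the perfect closure of $k[u,v]/(uv)$, the annihilator of $u$
is the ideal $(v^{1/p^n}\mid n\ge0)$, which is not finitely generated. So the
perfect complexes over this one-dimensional ring have no bounded t-structure.
\end{exmpl}

\begin{rem}
It is essential in Corollary~\ref{c:finite_dimension} that the scheme is affine.
Soublin found a coherent ring $A$ of weak global dimension two such that $A[t]$
is not coherent \cite{Sou70}; such rings are also used in
\cite[Section~3.4]{AGH19}. By Beilinson's equivalence, $\Perf(\mathbb P^1_A)$ is
the category of perfect complexes over the Kronecker algebra with coefficients in
$A$. This noncommutative ring is regular coherent. So $\Perf(\mathbb P^1_A)$ has
a bounded t-structure, although the affine open subset $\Spec A[t]$ is not
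coherent.
\end{rem}

\subsection{When the ring is coherent}
It is asked in \cite[Question~2]{BCMPZ24} whether a coherent ring whose perfect
complexes have a bounded t-structure must be regular. For commutative rings,
Theorem~\ref{t:finite_grade} gives an affirmative answer as soon as each maximal
ideal has finite grade, with no uniform bound. By localising we also reach rings
such as $A[x_1,x_2,\dots]$ with $A$ noetherian.

\begin{cor}\label{c:local}
Let $R$ be a commutative ring such that $\Perf(R)$ has a bounded t-structure.
\begin{enumerate}
\item[(i)] If a prime $\fp$ has finite height, or is minimal over a finitely
generated ideal, then $R_\fp$ is regular coherent.
\item[(ii)] If $R$ is a direct limit of noetherian rings along flat maps, then
$R$ is regular coherent.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Clearing denominators, we see that every perfect complex over $R_\fp$ is the
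localisation of a perfect complex over $R$. Moreover, Hom groups between perfect
complexes commute with localisation. Hence the essential images of the two
classes of the given t-structure form a bounded t-structure on $\Perf(R_\fp)$. In
both cases the maximal ideal of $R_\fp$ has finite grade; in the second case this
is because it is the radical of a finitely generated ideal. Now apply
Theorem~\ref{t:finite_grade}.

(ii) A finitely presented $R$-module has the form $M=N\otimes_AR$, where $A$ is
noetherian, $R$ is flat over $A$, and $N$ is finitely generated. The primes at
which $N$ has infinite projective dimension form a closed set
$V(J)\subseteq\Spec A$. A flat local extension preserves minimal free
resolutions, so $M_\fp$ is perfect if and only if $\fp\not\supseteq JR$. By (i)
there is no minimal prime over $JR$, whence $JR=R$. Thus $M$ is locally perfect.
It also has a resolution by finitely generated free modules, by flatness. So it
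is perfect, as at the end of the proof of Lemma~\ref{l:products}.
\end{proof}

The ring of Theorem~\ref{t:counterexample} is not coherent and has zero
singularity category (Remark~\ref{r:sharp}). It therefore leaves the following
case of \cite[Question~2]{BCMPZ24} undecided.

\begin{question}\label{q:coherent}
Let $R$ be a commutative coherent local ring whose maximal ideal has infinite
grade. If $\Perf(R)$ has a bounded t-structure, is $R$ regular?
\end{question}

\end{document}
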